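\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ellhat}{\hat\ell_*}
\newcommand{\dact}{\mathbin{\hat\circ_*}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Local criteria for atoms in arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamaker, Marberg, and Pawlowski proved that the atoms of a twisted involution $y$ in a finite Coxeter group are the shortest elements $w$ with $w^*y\le w$ in Bruhat order. They conjectured that in any Coxeter group the atoms of $y$ relative to $x$ are the shortest solutions of $w^*y\le xw$, provided that $x$ precedes $y$ in weak order. We give characterizations, valid in every twisted Coxeter system, that need neither the minimality condition nor the hypothesis on $x$. We first show that a solution is recognized as an atom by a test on the elements at most two steps above $w^*y$ in the interval $[w^*y,xw]$, and that a one-step test recognizes Hecke atoms. Our main theorem then eliminates the Bruhat inequality too: $w$ is an atom exactly when $(xw)^{-1}w^*y$ is a product of commuting reflections that satisfy certain conditions two at a time. This yields a single list of root inequalities for the relative atoms of all Coxeter groups, extending the known classifications in finite and affine type $A$. In both results the number two is optimal.
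\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $(W,S)$ be a Coxeter system with length function $\ell$ and Bruhat order $\le$. Suppose $w\mapsto w^*$ is an automorphism of $W$ that preserves $S$ and squares to the identity. One calls $(W,S,*)$ a \emph{twisted Coxeter system} and $\I_*=\{y\in W: y^*=y^{-1}\}$ its set of \emph{twisted involutions}. The \emph{Demazure product} is the associative operation $\circ$ on $W$ with $s\circ s=s$ for $s\in S$ and with $a\circ b=ab$ whenever $\ell(ab)=\ell(a)+\ell(b)$. The monoid $(W,\circ)$ acts on $\I_*$ by
\[ x\dact w=(w^*)^{-1}\circ x\circ w. \]

\begin{definition}[See \cite{HMP}]
For $x,y\in\I_*$ let $\cB_*(x,y)=\{w\in W: x\dact w=y\}$, and let $\cA_*(x,y)$ be the set of shortest elements of $\cB_*(x,y)$. The members of these sets are respectively the \emph{Hecke atoms} and the \emph{atoms} of $y$ relative to $x$.
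\end{definition}

The reduced words of the atoms are the \emph{involution words} of $y$ relative to $x$. They label the maximal chains from $x$ to $y$ in the weak order of Richardson and Springer \cite{RS}, and $\cA_*(x,y)$ is nonempty just when $x$ precedes $y$ in that order. Our starting point is the following result \cite[Theorem 4.12]{HMP}.

\begin{theorem*}[Hamaker, Marberg, and Pawlowski \cite{HMP}]
Assume $W$ is finite and $y\in\I_*$. Then $\cA_*(1,y)$ is the set of shortest elements $w\in W$ with $w^*y\le w$.
\end{theorem*}

The same authors conjecture that, for arbitrary $W$, a nonempty set $\cA_*(x,y)$ is the set of shortest solutions of
\begin{equation}\label{main-ineq}
w^*y\le xw
\end{equation}
\cite[Conjecture 4.2]{HMP}. They describe Hecke atoms by this inequality only when $x=1$ and $y$ is the longest element $w_0$ \cite[Theorem 4.9]{HMP}. The extremal problem for $w_0$ also arises in work of He and Yu \cite{HY} on affine Deligne--Lusztig varieties.

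A characterization of this kind is global in three ways. It requires a comparison in Bruhat order, it compares $w$ with all other solutions, and it presupposes that atoms exist. Local descriptions are available in particular groups. For the symmetric group, Can, Joyce, and Wyser \cite{CJ,CJW} describe the atoms relative to two special base points by inequalities on pairs of cycles of $y$, and \cite[Theorems 5.10 and 5.11]{HMP} extend this to every $x$. Marberg \cite{M1} finds such inequalities for the affine symmetric group when $x=1$. Atoms in the other classical Weyl groups are described in \cite{HM,M2}, for $x=1$ and for base points coming from symmetric subgroups. All of these results depend on permutation models, and we know of no local description that applies to a general Coxeter group.

\subsection{Results}

We remove all three global features, for every twisted Coxeter system. Write $z\le_L y$ if $\ell(yz^{-1})+\ell(z)=\ell(y)$; this is the \emph{left weak order}. The \emph{height} of an element $z$ in a Bruhat interval $[v,u]$ is $\ell(z)-\ell(v)$. Section \ref{interval-sect} replaces minimality by a test near the bottom of the interval determined by \eqref{main-ineq}; see Theorems \ref{hecke-thm} and \ref{interval-thm}.

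\begin{theorem*}
Let $(W,S,*)$ be any twisted Coxeter system, let $x,y\in\I_*$, and let $w\in W$.
\begin{enumerate}
\item[(a)] One has $w\in\cB_*(x,y)$ if and only if $w^*y\le x\circ w$ and each $z\in[w^*y,x\circ w]$ of height at most one satisfies $z\le_L y$.
\item[(b)] One has $w\in\cA_*(x,y)$ if and only if $\ell(xw)=\ell(x)+\ell(w)$ and $w^*y\le xw$, and each $z\in[w^*y,xw]$ of height at most two satisfies $z\le_L y$ and $(w^*)^{-1}z\in\I_*$. In this case the interval $[w^*y,xw]$ is a Boolean lattice.
\end{enumerate}
\end{theorem*}

The conjecture of \cite{HMP} falls out along the way as Corollary \ref{conj-cor}. Its proof is short, and the substance of this paper lies beyond it.

Our main theorem dispenses with \eqref{main-ineq} altogether. If $A$ is a finite set of commuting reflections, write $t_A$ for their product. The following is Theorem \ref{pair-thm}.

\begin{theorem*}
Let $(W,S,*)$ be any twisted Coxeter system, let $x,y\in\I_*$, and let $w\in W$. Then $w\in\cA_*(x,y)$ if and only if there is a finite set $M$ of commuting reflections, with $w^*y=xw\,t_M$ and with $t^*y=yt<y$ for all $t\in M$, such that
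\[ \ell(xw\,t_A)=\ell(x)+\ell(w)-|A| \qquad\text{and}\qquad xw\,t_A\le_L y \]
for every subset $A\subset M$ with at most two elements.
\end{theorem*}

The point is that the conditions on pairs force the same conditions on all of $M$, however large $M$ is. This is not a formal property of the Bruhat order, as Example \ref{star-ex} shows. The proof rests on a geometric constraint on roots that are orthogonal to none of four mutually orthogonal roots.

The theorem translates into a list of inequalities, each involving one arbitrary root and at most two roots from $M$; see Corollary \ref{root-cor}. Thus the description by pairs of cycles in type $A$ has a counterpart in every Coxeter group. In Section \ref{typeA-sect} we find that single cycles already suffice in finite and affine type $A$. This simplifies the classification of relative atoms in \cite{HMP} and extends it to affine permutations. Section \ref{sharp-sect} shows that, in general, none of our bounds can be lowered.

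\section{Preliminaries}\label{prelim-sect}

Let $(W,S,*)$ be a twisted Coxeter system. We assume that $S$ is finite. This loses nothing, since any $x$, $y$, $w$ lie in a $*$-stable standard parabolic subgroup of finite rank, and this subgroup contains all of the atoms, intervals, and reflections in our statements.

Let $V$ be the geometric representation of $W$, with simple roots $\alpha_s$ and invariant form $(\cdot,\cdot)$ normalized so that $(\alpha,\alpha)=1$ for each root $\alpha$. The reflection in $\alpha$ is $t_\alpha:\xi\mapsto\xi-2(\xi,\alpha)\alpha$. An isometry commutes with $t_\alpha$ if and only if it sends $\alpha$ to $\pm\alpha$. In particular, distinct reflections commute exactly when their roots are orthogonal. For a set $A$ of pairwise orthogonal roots we put $t_A=\prod_{\beta\in A}t_\beta$. Let $N(w)$ be the set of roots $\alpha>0$ with $w\alpha<0$, and write $z\lessdot z'$ if $z'$ covers $z$ in Bruhat order. We use the following standard facts.

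\begin{lemma}\label{std-lem}
Let $w,z\in W$ and let $\alpha,\alpha'$ be positive roots.
\begin{enumerate}
\item[(a)] We have $|N(w)|=\ell(w)$, and $wt_\alpha<w$ if and only if $\alpha\in N(w)$. Also, $z\le_L w$ if and only if $N(z)\subset N(w)$ \cite[\S3.1 and \S4.4]{BB}.
\item[(b)] Bruhat intervals are graded by $\ell$, and those of length two have four elements. Intervals are shellable, so any two maximal chains of an interval are linked by steps that change one element at a time \cite[\S2.2 and \S2.7]{BB}.
\item[(c)] If four reflections satisfy $t_1t_2=t_3t_4\ne1$, then they generate a dihedral reflection subgroup, so their roots lie in a plane \cite[Lemma 3.1]{Dyer}.
\item[(d)] If $(\alpha,\alpha')\le-1$, then infinitely many roots are nonnegative linear combinations of $\alpha$ and $\alpha'$ \cite[\S4.5]{BB}.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{dem-lem}
Let $a,b\in W$.
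\begin{enumerate}
\item[(a)] We have $ab\le a\circ b$, and $a\circ b$ is weakly increasing in each argument.
\item[(b)] We have $b\le_L a\circ b$, and $a\circ b=ab'$ for some $b'\le b$ with $\ell(ab')=\ell(a)+\ell(b')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Demazure product of a word is the largest of the products of its subwords \cite[Lemma 3.4]{KM}, which gives (a). Part (b) follows by multiplying one generator at a time.
\end{proof}

Let $x\in\I_*$ and $s\in S$. If $xs<x$ then $x\dact s=x$. If $xs>x$, then $x\dact s$ equals $xs$ when $s^*x=xs$, and otherwise equals $s^*xs$, which has length $\ell(x)+2$. Every twisted involution is reached from $1$ by such steps. Hultman \cite[Theorem 4.8]{H1} proved that $(\I_*,\le)$ is graded, and its rank function $\ellhat$ increases by one at each nontrivial step; see also \cite{H2} and \cite[\S2]{HMP}. Hence $\ellhat(x\dact w)\le\ellhat(x)+\ell(w)$. Discarding the letters of a reduced word that act trivially, we see that
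\begin{equation}\label{atom-eq}
w\in\cA_*(x,y)\quad\Longleftrightarrow\quad x\dact w=y\ \text{ and }\ \ell(w)=\ellhat(y)-\ellhat(x).
\end{equation}

Let $\sigma$ be the isometry of $V$ with $\sigma\alpha_s=\alpha_{s^*}$, and set $\theta_z=\sigma z$ for $z\in W$. The map $\sigma$ permutes the positive roots, so $\theta_z\alpha$ and $z\alpha$ have the same sign. Since $\sigma z\sigma=z^*$, we have $z\in\I_*$ if and only if $\theta_z^2=1$. For $y\in\I_*$ and a positive root $\beta$, it follows that $t_\beta^*y=yt_\beta<y$ if and only if $\theta_y\beta=-\beta$. The next lemma is a form of Hultman's formula for $\ellhat$.

\begin{lemma}\label{trace-lem}
If $y\in\I_*$ then $4\ellhat(y)=2\ell(y)+\tr\sigma-\tr\theta_y$.
\end{lemma}

\begin{proof}
Both sides vanish at $y=1$, so we check that the right side grows by $4$ at each nontrivial step. A step $y\mapsto s^*ys$ adds $2$ to the length and conjugates $\theta_y$ by $s$. A step $y\mapsto ys=s^*y$ adds $1$ to the length. In that case $\theta_y\alpha_s=\alpha_s$, so $\tr(\theta_ys)=\tr\theta_y-2$.
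\end{proof}

\section{Atoms and Bruhat intervals}\label{interval-sect}

In this section $x,y\in\I_*$ and $w\in W$ are arbitrary.

\subsection{Hecke atoms}

We begin with a way to read the Demazure product from a Bruhat interval.

\begin{lemma}\label{product-lem}
Let $a,b,c\in W$ and $v=a^{-1}c$. The following are equivalent:
\begin{enumerate}
\item[(a)] $a\circ b=c$.
\item[(b)] $v\le b$, and $z\le_L c$ for all $z\in[v,b]$.
\item[(c)] $v\le b$, and $z\le_L c$ for all $z\in[v,b]$ of height at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). By Lemma \ref{dem-lem} we have $v\le b$ and $a\circ v=c$. If $z\in[v,b]$ then $c=a\circ v\le a\circ z\le a\circ b=c$, so $z\le_L a\circ z=c$. Thus (a) implies (b), which implies (c).

Assume (c). Since $v\le_L c$, we have $\ell(c)=\ell(a)+\ell(v)$, so $c=a\circ v\le a\circ b$. Write $a\circ b=ab'$ as in Lemma \ref{dem-lem}(b). Cancelling the letters of $a$ from $av\le ab'$ by the lifting property gives $v\le b'$. We must rule out $v<b'$.

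Suppose $v<b'$. We claim that some $z$ with $v\lessdot z\le b'$ has $\ell(az)=\ell(c)+1$. This is a case of the chain property of Bj\"orner and Wachs \cite{BW}, and we recall the argument. Fix a reduced word $s_1\cdots s_q$ for $b'$. Among its reduced subwords for $v$, choose one whose first omitted position $i$ is as large as possible. Let $z\le b'$ be the product of this subword with $s_i$ restored. Then $az=tc$ for the reflection $t=as_1\cdots s_i\cdots s_1a^{-1}$.

If $tc<c$, then by the strong exchange property $t$ deletes a letter from the reduced word for $c=av$. That letter does not lie in $as_1\cdots s_{i-1}$, because $as_1\cdots s_i$ is reduced. So it is some $s_j$ with $j>i$. Restoring $s_i$ and omitting $s_j$ then gives a reduced subword for $v$ that contradicts the choice of $i$. Therefore $\ell(az)>\ell(a)+\ell(v)$. As $\ell(z)\le\ell(v)+1$, the claim follows.

Now write $z=vt_\alpha$ with $\alpha>0$. Then $\alpha\in N(z)$, while $\alpha\notin N(c)$ since $ct_\alpha=az>c$. This contradicts $z\le_L c$.
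\end{proof}

Taking $a=(w^*)^{-1}$ and $b=x\circ w$ and $c=y$ gives our description of Hecke atoms.

\begin{theorem}\label{hecke-thm}
We have $w\in\cB_*(x,y)$ if and only if $w^*y\le x\circ w$ and $z\le_L y$ for all $z\in[w^*y,x\circ w]$. It suffices to test the elements $z$ of height at most one.
\end{theorem}

When $W$ is finite and $y=w_0$, the condition $z\le_L y$ is vacuous. For $x=1$ we then recover \cite[Theorem 4.9]{HMP}.

\subsection{Atoms}

\begin{lemma}\label{bound-lem}
If $w^*y\le xw$ then $\ell(w)\ge\ellhat(y)-\ellhat(x)$, and equality implies that $w\in\cA_*(x,y)$.
\end{lemma}

\begin{proof}
Lemma \ref{dem-lem}(a) gives
\[ y=(w^*)^{-1}(w^*y)\le(w^*)^{-1}\circ(w^*y)\le(w^*)^{-1}\circ(xw)\le x\dact w. \]
Hence $\ellhat(y)\le\ellhat(x\dact w)\le\ellhat(x)+\ell(w)$. If equality holds throughout then $y=x\dact w$, and \eqref{atom-eq} applies.
\end{proof}

\begin{definition}
A \emph{frame} for $(x,y,w)$ is a set $M$ of pairwise orthogonal positive roots such that $w^*y=xw\,t_M$ and $\theta_y\beta=-\beta$ for all $\beta\in M$.
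\end{definition}

The use of orthogonal roots to record the steps $y\mapsto ys$ in an involution word goes back to \cite{RS,Springer}. In classical types, related data appear as the \emph{shapes} of atoms in \cite{HM,M2}. Given a frame $M$, we set $\eta=\theta_yt_M$. This is an involution that fixes each root in $M$, and the equation $w^*y=xw\,t_M$ shows that
\begin{equation}\label{eta-eq}
\eta=w^{-1}\theta_xw\qquad\text{and}\qquad xw\,\eta=\sigma w.
\end{equation}
If $M\subset N(xw)$, then $xw\,t_A\beta=xw\beta<0$ for $A\subset M$ and $\beta\in M\setminus A$. So in this case
\begin{equation}\label{down-eq}
xw\,t_At_\beta<xw\,t_A\qquad\text{for all $A\subset M$ and $\beta\in M\setminus A$.}
\end{equation}

\begin{lemma}\label{frame-lem}
We have $w\in\cA_*(x,y)$ if and only if $\ell(xw)=\ell(x)+\ell(w)$ and $w\le_L y$, and there is a frame $M\subset N(xw)$ with $\ell(xw\,t_M)=\ell(xw)-|M|$. For any such frame,
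\[ [w^*y,xw]=\{xw\,t_A:A\subset M\}. \]
This interval is a Boolean lattice, and $\ell(xw\,t_A)=\ell(xw)-|A|$ for all $A\subset M$.
\end{lemma}

\begin{proof}
Write $u=xw$. Suppose first that $\ell(u)=\ell(x)+\ell(w)$, that $w\le_L y$, and that $M\subset N(u)$ is any frame. Since $(w^*y)^{-1}=(yw^{-1})^*$, we have $\ell(y)=\ell(w)+\ell(w^*y)$. By \eqref{eta-eq} we have $\tr\theta_x=\tr(\theta_yt_M)=\tr\theta_y+2|M|$. Lemma \ref{trace-lem} therefore gives
\begin{equation}\label{defect-eq}
2\bigl(\ell(w)-\ellhat(y)+\ellhat(x)\bigr)=\ell(u)-|M|-\ell(ut_M).
\end{equation}
Moreover, $w^*y\le u$ by \eqref{down-eq}. By Lemma \ref{bound-lem} and \eqref{atom-eq}, $w$ is an atom if and only if the right side of \eqref{defect-eq} vanishes.

Now let $w$ be an atom. Then $w\le_L x\circ w\le_L y$. To finish the proof of the equivalence, we show by induction on $\ell(w)$ that $\ell(u)=\ell(x)+\ell(w)$ and that a frame $M\subset N(u)$ exists. If $w=1$, take $M=\varnothing$. Otherwise write $w=w's>w'$ with $s\in S$, and let $y'=x\dact w'$. By \eqref{atom-eq} we have $w'\in\cA_*(x,y')$ and $y's>y'$. By induction, $u'=xw'$ has length $\ell(x)+\ell(w')$ and there is a frame $M'\subset N(u')$ for $(x,y',w')$. Since $u'=x\circ w'\le_L y'$, we have $\alpha_s\notin N(u')$, so $u=u's$ has length $\ell(x)+\ell(w)$. There are two cases.
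\begin{itemize}
\item If $y=s^*y's$, take $M=sM'\subset N(u)$. Then $\theta_y=s\theta_{y'}s$ negates each root in $M$, and $w^*y=(w')^*y's=u't_{M'}s=ut_M$.
\item If $y=y's=s^*y'$, then $\theta_{y'}$ fixes $\alpha_s$, so $\alpha_s$ is orthogonal to $M'$. Take $M=M'\cup\{\alpha_s\}\subset N(u)$. Then $\theta_y=\theta_{y'}s$ negates each root in $M$, and $w^*y=(w')^*y'=u't_{M'}=ut_M$.
\end{itemize}

Finally, let $M$ be a frame as in the statement. By \eqref{down-eq}, each $ut_A$ lies in $[w^*y,u]$ and has length $\ell(u)-|A|$. Two such elements differ by a reflection only when their index sets differ by one root, so they form a Boolean lattice $Q$. Each interval of length two in $Q$ has both of its middle elements in $Q$. By Lemma \ref{std-lem}(b), every maximal chain of $[w^*y,u]$ therefore lies in $Q$.
\end{proof}

Atoms thus satisfy \eqref{main-ineq}, as was known from \cite[Proposition 4.5]{HMP}. Together with Lemma \ref{bound-lem}, this gives \cite[Conjecture 4.2]{HMP}.

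\begin{corollary}\label{conj-cor}
If $\cA_*(x,y)$ is nonempty, then it is the set of shortest solutions of $w^*y\le xw$.
\end{corollary}

To remove the minimality condition we need one more lemma. The \emph{label} of a cover $z\lessdot zt_\beta$ is the positive root $\beta$. The \emph{bottom labels} of $[v,u]$ are the labels of the covers $v\lessdot z\le u$.

\begin{lemma}\label{label-lem}
Let $v\le u$ in $W$.
\begin{enumerate}
\item[(a)] Every label in $[v,u]$ lies in the span of the bottom labels.
\item[(b)] Suppose the two labels of each chain $v\lessdot z\lessdot z'\le u$ are orthogonal. Then the labels of any maximal chain in $[v,u]$ are pairwise orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), consider a cover $z\lessdot z'$ in $[v,u]$ with $z\ne v$, and argue by induction on $\ell(z')$. Choose $z_0\lessdot z$ in the interval, and let $\tilde z$ be the fourth element of $[z_0,z']$. By Lemma \ref{std-lem}(c), the label of $z\lessdot z'$ lies in the plane spanned by the distinct labels of $z_0\lessdot z$ and $z_0\lessdot\tilde z$. The inductive hypothesis applies to these two covers.

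For (b), the hypothesis and part (a) show that
\begin{equation}\label{perp-eq}
\text{if $v\lessdot vt_\beta\le u$, then every label in $[vt_\beta,u]$ is orthogonal to $\beta$.}
\end{equation}
By induction on $\ell(u)-\ell(v)$, it is enough to check that $[z,u]$ satisfies the hypothesis of (b) when $v\lessdot z=vt_\beta\le u$. Let $z\lessdot z'\lessdot z''\le u$ have labels $\beta'$ and $\beta''$. As $\beta'$ is orthogonal to $\beta$, we have $v\beta'=z\beta'>0$ and $vt_{\beta'}\beta=v\beta>0$. Hence $v\lessdot vt_{\beta'}\lessdot vt_{\beta'}t_\beta=z'$. So $\beta''$ is a label in $[vt_{\beta'},u]$, and it is orthogonal to $\beta'$ by \eqref{perp-eq}.
\end{proof}

\begin{theorem}\label{interval-thm}
The following are equivalent:
\begin{enumerate}
\item[(a)] $w\in\cA_*(x,y)$.
\item[(b)] $\ell(xw)=\ell(x)+\ell(w)$ and $w^*y\le xw$, and all $z\in[w^*y,xw]$ satisfy $z\le_L y$ and $(w^*)^{-1}z\in\I_*$.
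\item[(c)] The same holds with $z$ restricted to the elements of height at most two.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $u=xw$ and $v=w^*y$. Assume (a), and take $M$ as in Lemma \ref{frame-lem}. Then $u=x\circ w$, so Theorem \ref{hecke-thm} gives $z\le_L y$ for all $z\in[v,u]$. Each such $z$ equals $vt_B$ for some $B\subset M$, so $(w^*)^{-1}z=yt_B$. This lies in $\I_*$ because $\theta_y$ and $t_B$ commute and both square to $1$. Thus (a) implies (b), which implies (c).

Assume (c). From $v\le_L y$ we get $\ell(y)=\ell(w)+\ell(v)$, and so $w\le_L y$. Let $\beta$ be a bottom label of $[v,u]$. Then $yt_\beta\in\I_*$, so $\theta_y$ commutes with $t_\beta$ and $\theta_y\beta=\pm\beta$. The sign is negative because $\beta\in N(vt_\beta)\subset N(y)$. By Lemma \ref{label-lem}(a), $\theta_y$ negates every label in $[v,u]$.

Next let $v\lessdot vt_\beta\lessdot vt_\beta t_{\beta'}\le u$. Then $(\theta_yt_\beta t_{\beta'})^2=1$, and $\theta_y$ commutes with both reflections. Hence the distinct reflections $t_\beta$ and $t_{\beta'}$ commute. By Lemma \ref{label-lem}(b), the labels of a maximal chain in $[v,u]$ form a frame $M$ with $|M|=\ell(u)-\ell(v)$. If $\beta$ labels the cover $z\lessdot z'$ in this chain, then $u\beta=z'\beta<0$ by orthogonality, so $M\subset N(u)$. Lemma \ref{frame-lem} now gives (a).
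\end{proof}

\begin{example}
Let $W=S_4$ with $*=\id$, and take $x=1$ and $y=4321$. The element $w=4231$ satisfies $wy=1324\le w$. However, $z=2314$ has height one in $[wy,w]$, and $w^{-1}z=2341$ is not an involution. So $w$ is a Hecke atom of $y$ but not an atom.
\end{example}

\section{Atoms and pairs of roots}\label{pair-sect}

Again let $x,y\in\I_*$ and $w\in W$ be arbitrary. The following is our main result.

\begin{theorem}\label{pair-thm}
We have $w\in\cA_*(x,y)$ if and only if there is a frame $M$ for $(x,y,w)$ such that each $A\subset M$ with $|A|\le2$ satisfies:
\begin{enumerate}
\item[(a)] $\ell(xw\,t_A)=\ell(x)+\ell(w)-|A|$.
\item[(b)] $xw\,t_A\le_L y$.
\end{enumerate}
Such a frame is unique. If every root is orthogonal to all but at most two elements of $M$, then it suffices to check (a) and (b) for $|A|\le1$.
\end{theorem}

The proof requires three lemmas. For the first two, put $u=xw$ and fix a frame $M\subset N(u)$. Call $A\subset M$ \emph{tight} if $\ell(ut_A)=\ell(u)-|A|$. For a root $\alpha$, let $f(\alpha)=\pm1$ be its sign, and let $g(\alpha)=f(u\alpha)$.

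For $\beta\in M$, a \emph{$\beta$-edge} is a pair of roots $\{\alpha,t_\beta\alpha\}$ with $(\alpha,\beta)\ne0$ and $\alpha\ne\pm\beta$. Its \emph{upper end} $\alpha^+$ is the root with $(\alpha^+,\beta)>0$, and its \emph{lower end} $\alpha^-$ is the other root. The difference $\alpha^+-\alpha^-$ is a positive multiple of $\beta$. Since $\beta>0$ and $u\beta<0$, it follows that
\begin{equation}\label{mono-eq}
f(\alpha^+)\ge f(\alpha^-)\qquad\text{and}\qquad g(\alpha^+)\le g(\alpha^-).
\end{equation}
The reflections in the other roots of $M$ permute the $\beta$-edges and preserve upper ends. We say that a function \emph{cuts} an edge if it takes different values at the two ends.

\begin{lemma}\label{cut-lem}
A set $A\subset M$ fails to be tight if and only if there exist $\beta\in A$, a subset $B\subset A\setminus\{\beta\}$, and a $\beta$-edge $e$ such that $f$ cuts $e$ and $g$ cuts $t_Be$.
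\end{lemma}

\begin{proof}
Let $B\subset M$ and $\beta\in M\setminus B$. The number $2\ell(ut_B)$ counts the roots $\alpha$ with $f(\alpha)\ne g(t_B\alpha)$. We compare this with the corresponding count for $ut_Bt_\beta$, one orbit of $t_\beta$ at a time. A root orthogonal to $\beta$ contributes equally to both counts. The orbit $\{\pm\beta\}$ contributes $2$ to the first and $0$ to the second. A $\beta$-edge $e$ contributes equally unless $f$ cuts $e$ and $g$ cuts $t_Be$, in which case it contributes $2$ and $0$ by \eqref{mono-eq}.

Thus $\ell(ut_B)-\ell(ut_Bt_\beta)\ge1$, with equality exactly when there is no such edge. The set $A$ is tight if and only if equality holds whenever $B\cup\{\beta\}\subset A$.
\end{proof}

The minimal sets that are not tight all arise from one configuration of roots.

\begin{lemma}\label{cube-lem}
Suppose $A\subset M$ has $|A|\ge2$ and is not tight, while all of its proper subsets are tight. Then there is a root $\tau$, with $(\tau,\beta)>0$ for all $\beta\in A$, such that for $B\subset A$ we have
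\[ t_B\tau<0\ \Longleftrightarrow\ B=A \qquad\text{and}\qquad ut_B\tau<0\ \Longleftrightarrow\ B=\varnothing. \]
\end{lemma}

\begin{proof}
Choose $\beta$, $B$, and $e$ as in Lemma \ref{cut-lem}. By the minimality of $A$, we have $B=A\setminus\{\beta\}$, and no element of $B$ is orthogonal to the roots in $e$. The images of these roots under the group $\langle t_\gamma:\gamma\in A\rangle$ are therefore the vertices of a cube $F$ of dimension $|A|$. A vertex is determined by the signs of its inner products with the roots in $A$. Call the vertex with all signs positive the \emph{top}, and the opposite vertex the \emph{bottom}.

Let $\gamma\in A$. If $f$ cuts a $\gamma$-edge $e'$ of $F$ and $g$ cuts a $\gamma$-edge $e''$ of $F$, then $e''=t_{A\setminus\{\gamma\}}e'$, again by minimality. So if $f$ and $g$ each cut some $\gamma$-edge of $F$, then each cuts exactly one. This applies to $\gamma=\beta$. For $\gamma\in B$, it follows that $f$ cuts $e$ but is constant on $t_\gamma e$, so $f$ cuts one of the two $\gamma$-edges joining $e$ to $t_\gamma e$. The same reasoning applies to $g$. Hence $f$ and $g$ each cut exactly one edge of $F$ in every direction.

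Let $\gamma\in B$. By \eqref{mono-eq}, the constant value of $f$ on $t_\gamma e$ is $-1$ if the roots in $e$ have positive inner product with $\gamma$, and is $+1$ otherwise. Suppose the first case occurs for $\gamma\in B$ and the second for $\gamma'\in B$. The constant value of $f$ on $t_\gamma t_{\gamma'}e$ then differs from its value on $t_\gamma e$ or from its value on $t_{\gamma'}e$. So $f$ cuts two $\gamma'$-edges or two $\gamma$-edges of $F$, which is impossible. After replacing $e$ by $-e$ if necessary, we may therefore assume that the second case occurs for all $\gamma\in B$.

The lower end of $e$ is now the bottom of $F$. The function $f$ is negative there and positive at every adjacent vertex. By \eqref{mono-eq}, it is positive at all vertices other than the bottom.

The upper end of $t_Be$ is the top $\tau$ of $F$. Since $g$ cuts this edge, $g(\tau)=-1$ and $g(t_\beta\tau)=1$. For $\gamma\in B$ we have $g(t_\gamma t_\beta\tau)=1$ by \eqref{mono-eq}. As $g$ does not cut $t_\gamma t_Be$, also $g(t_\gamma\tau)=1$. So $g$ is positive at every vertex adjacent to $\tau$, and hence at all vertices other than $\tau$.
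\end{proof}

The last lemma is the source of the uniform bound in the theorem.

\begin{lemma}\label{four-lem}
Let $\beta_1,\beta_2,\beta_3,\beta_4$ be pairwise orthogonal roots, and let $\xi$ be a root that is orthogonal to none of them. Suppose $\xi$ and $\xi'=t_{\beta_1}t_{\beta_2}t_{\beta_3}t_{\beta_4}\xi$ have the same sign. Then no element of $W$ changes the signs of both $\xi$ and $\xi'$.
\end{lemma}

\begin{proof}
Let $\kappa=\sum_i(\xi,\beta_i)^2$. We claim that $\kappa\ge1$. If not, then the Gram matrix of $\beta_1,\dots,\beta_4,\xi$ is positive definite, so these roots span a Euclidean space $U$ of dimension five and $V=U\oplus U^\perp$. The group $H$ generated by the five reflections acts trivially on $U^\perp$, so it is a subgroup of the compact group $\mathrm{O}(U)$. As $W$ is discrete in $\mathrm{GL}(V)$ \cite[\S6.2]{Hum}, the group $H$ is finite. It is irreducible, since $\xi$ is orthogonal to no $\beta_i$. So it has type $A_5$, $B_5$, or $D_5$. In these types every nonzero inner product of unit roots has absolute value at least $\frac12$. This gives $\kappa\ge1$, a contradiction.

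It follows that $(\xi,\xi')=1-2\kappa\le-1$. We may assume that $\xi$ and $\xi'$ are positive. If both were in $N(z)$ for some $z\in W$, then $N(z)$ would be infinite by Lemma \ref{std-lem}(d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{pair-thm}]
If $w$ is an atom, then the frame in Lemma \ref{frame-lem} satisfies (a), and it satisfies (b) by Theorem \ref{interval-thm}.

Conversely, let $M$ be a frame for which (a) and (b) hold whenever $|A|\le r$. Here $r=2$, or else $r=1$ and every root is orthogonal to all but at most two elements of $M$. Put $u=xw$. Taking $A=\varnothing$ gives $\ell(u)=\ell(x)+\ell(w)$ and $w\le_L u\le_L y$. Condition (a) also shows that $M\subset N(u)$ and that all subsets of size at most $r$ are tight. By Lemma \ref{frame-lem}, it is enough to prove that $M$ is tight. That lemma will also identify $M$ as the set of labels in $[w^*y,u]$, which gives uniqueness.

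Suppose $M$ is not tight, and let $A\subset M$ be minimal among the subsets that are not tight. Then $|A|\ge r+1$. Take $\tau$ as in Lemma \ref{cube-lem}, and let $M(\tau)\supset A$ be the set of roots in $M$ not orthogonal to $\tau$. For any $B\subset M$, the element $ut_B$ sends $t_B\tau$ to $u\tau<0$. So condition (b) shows that
\begin{equation}\label{star-eq}
\text{if $B\subset M$ has $|B|\le r$ and $t_B\tau>0$, then $t_B\tau\in N(y)$.}
\end{equation}

We first claim that $|M(\tau)|\le r+1$. For $r=1$ this is our assumption. Let $r=2$, and suppose $|M(\tau)|\ge4$. Choose distinct roots $\beta_1,\beta_2,\beta_3\in A$ and a fourth root $\beta_4\in M(\tau)$, taking $\beta_4\in A$ if $|A|\ge4$. Write $t_i=t_{\beta_i}$.

The root $t_1t_2\tau$ is positive. If $t_3t_4\tau$ were positive too, then both would lie in $N(y)$ by \eqref{star-eq}, contrary to Lemma \ref{four-lem}. So $t_3t_4\tau<0$. By Lemma \ref{cube-lem}, this forces $A=\{\beta_1,\beta_2,\beta_3\}$.

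The set $\{\beta_3,\beta_4\}$ is tight and $g$ cuts $\{\tau,t_3\tau\}$, so $f$ does not cut $\{t_4\tau,t_3t_4\tau\}$ by Lemma \ref{cut-lem}. Hence $t_4\tau<0<\tau$, which implies that $(\tau,\beta_4)>0$. Then \eqref{mono-eq} gives $g(t_3t_4\tau)\ge g(t_3\tau)=1$. Now the roots $\xi=t_4\tau$ and $\xi'=t_1t_2t_3\tau$ are both negative, while
\[ ut_3\,\xi=ut_3t_4\tau>0\qquad\text{and}\qquad ut_3\,\xi'=ut_1t_2\tau>0. \]
This contradicts Lemma \ref{four-lem}, and proves the claim.

We conclude that $M(\tau)=A$ and $|A|=r+1$. Recall the involution $\eta=\theta_yt_M$, which fixes each root in $M$. By \eqref{eta-eq}, $g(\eta\alpha)$ is the sign of $w\alpha$. Since $N(w)\subset N(u)$, every root $\alpha$ satisfies
\begin{equation}\label{sign-eq}
f(\alpha)=g(\alpha)\quad\Longrightarrow\quad g(\eta\alpha)=g(\alpha).
\end{equation}
Fix $\beta\in A$, put $\tau'=\eta\tau$, and consider the $\beta$-edge $\{\tau',t_\beta\tau'\}$. As $M(\tau)=A$, its ends are
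\[ \tau'=\theta_yt_A\tau\qquad\text{and}\qquad t_\beta\tau'=\eta t_\beta\tau=\theta_yt_{A\setminus\{\beta\}}\tau. \]
Lemma \ref{cube-lem} gives $-t_A\tau\in N(u)\subset N(y)$, so $\tau'>0$. On the other hand, $t_\beta\tau'<0$ by \eqref{star-eq}. Thus $f$ cuts this edge.

We have $f(t_\beta\tau)=g(t_\beta\tau)=1$, so $g(t_\beta\tau')=1$ by \eqref{sign-eq}. If $g(\tau')=1$, then \eqref{sign-eq} applied to $\tau'$ would give $g(\tau)=1$, which is false. So $g$ cuts the same edge. By Lemma \ref{cut-lem}, the set $\{\beta\}$ is not tight, and this is a contradiction.
\end{proof}

Unpacking the two conditions gives a list of inequalities that has the same form in every Coxeter group.

\begin{corollary}\label{root-cor}
We have $w\in\cA_*(x,y)$ if and only if there is a frame $M\subset N(xw)$ such that every positive root $\alpha$ has the following properties:
\begin{enumerate}
\item[(a)] If $w\alpha<0$ then $xw\alpha<0$.
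\item[(b)] If $y\alpha>0$ then $xw\,t_A\alpha>0$ for all $A\subset M$ with $|A|\le2$.
\item[(c)] If $\beta\in M$ and $\alpha\ne\beta$ and $t_\beta\alpha<0$, then $xw\,t_B\alpha$ and $xw\,t_Bt_\beta\alpha$ have the same sign for all $B\subset M\setminus\{\beta\}$ with $|B|\le1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{std-lem}(a), property (a) says that $\ell(xw)=\ell(x)+\ell(w)$, and property (b) is condition (b) of Theorem \ref{pair-thm}. By Lemma \ref{cut-lem}, property (c) says that all subsets of $M$ with at most two elements are tight.
\end{proof}

\section{Relative atoms in finite and affine type $A$}\label{typeA-sect}

Let $W$ be the symmetric group $S_n$ or the affine symmetric group $\tilde S_n$, and let $*=\id$. The reflections in $W$ are the transpositions $(a,b)$. In the affine case we understand a transposition or a $2$-cycle to include all of its translates by multiples of $n$.

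\begin{corollary}\label{typeA-cor}
Let $x,y\in W$ be involutions and let $w\in W$. Then $w\in\cA_\id(x,y)$ if and only if the following hold:
\begin{enumerate}
\item[(a)] The involution $w^{-1}xw$ is obtained from $y$ by turning some set $M$ of $2$-cycles into pairs of fixed points.
\item[(b)] We have $\ell(xw)=\ell(x)+\ell(w)$ and $xw\le_L y$.
\item[(c)] For each transposition $t\in M$, we have $xwt\lessdot xw$ and $xwt\le_L y$.
\end{enumerate}
\end{corollary}

\begin{proof}
The positive roots negated by $y$ are those of its $2$-cycles, and they are pairwise orthogonal. The equation $wy=xw\,t_M$ is equivalent to $w^{-1}xw=yt_M$. So (a) says that $M$ is a frame. Two roots are orthogonal exactly when their transpositions have disjoint supports, so every root is orthogonal to all but at most two elements of $M$. The last sentence of Theorem \ref{pair-thm} now applies.
\end{proof}

\begin{remark}
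For $W=S_n$ and $u=xw$, conditions (b) and (c) read as follows in one-line notation.
\begin{enumerate}
\item If $i<j$ and $w(i)>w(j)$, then $u(i)>u(j)$.
\item If $i<j$ and $y(i)<y(j)$, then $ut(i)<ut(j)$ for all $t\in M\cup\{1\}$.
\item If $(a,b)\in M$ and $a<b$, then $u(b)<u(a)$ and no $a<i<b$ has $u(b)<u(i)<u(a)$.
\end{enumerate}
These replace the case-by-case list for pairs of cycles in \cite[Theorem 5.11]{HMP}. When $x=1$, the set $M$ consists of all $2$-cycles of $y$ and the first condition is vacuous. The other two then give the inequalities of Can, Joyce, and Wyser \cite{CJW}, in the form stated in \cite[Corollary 5.13]{HMP}.
\end{remark}

\section{Sharpness}\label{sharp-sect}

Throughout this section $*=\id$ and $x=1$. Values of $\ellhat$ are computed with Lemma \ref{trace-lem}. We first note that the heights in Section \ref{interval-sect} cannot be reduced.

\begin{example}
In $S_4$, the pair $y=w=3412$ has $wy=1\le w$ and $wy\le_L y$, but $w^{-1}\circ w=4321\ne y$. So height zero does not suffice in Theorem \ref{hecke-thm}. In type $B_2$, the pair $y=w=w_0$ passes the test in Theorem \ref{interval-thm} at heights zero and one, since $w_0$ is central. However, $\ell(w)=4>3=\ellhat(y)$, so $w$ is not an atom.
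\end{example}

In the next three examples, the Coxeter graph of $W$ is a star with center $s_0$, leaves $s_1,\dots,s_d$, and all edges labeled $3$. Write $\alpha_i=\alpha_{s_i}$. For $B\subset\{1,\dots,d\}$, let $s_B=\prod_{i\in B}s_i$ and let $\overline B$ be the complement of $B$. Put $c=s_1s_2\cdots s_d$. The first two examples show that each condition in Theorem \ref{pair-thm} must be imposed on pairs.

\begin{example}
Let $d=3$, so that $W$ has type $D_4$. Take $y=w_0=-1$ and $w=w_0c$. The set
\[ M=\{\alpha_0,\ \alpha_0+\alpha_1+\alpha_2,\ \alpha_0+\alpha_1+\alpha_3,\ \alpha_0+\alpha_2+\alpha_3\} \]
is an orthogonal basis of $V$, so it is a frame. Each $\beta\in M$ has the form $s_B\alpha_0$, and $ct_\beta=s_{\overline B}s_0s_B$ has length $4$. Hence $\ell(wt_\beta)=8=\ell(w)-1$. So condition (a) holds for $|A|\le1$, and condition (b) holds for all $A$ because $y=w_0$. But $\ell(w)=9>8=\ellhat(y)$, so $w$ is not an atom.
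\end{example}

\begin{example}
Let $d=4$, so that $W$ has type $\tilde D_4$. Take $y=cs_0cs_0c$ and $w=s_0cs_0c$. Put $\Sigma=\alpha_1+\alpha_2+\alpha_3+\alpha_4$. The successive inversions of the word for $y$ are
\[ \alpha_i,\qquad \alpha_0+\Sigma,\qquad \alpha_0+\Sigma-\alpha_i,\qquad 3\alpha_0+2\Sigma,\qquad 2\alpha_0+\Sigma+\alpha_i \qquad (1\le i\le4). \]
All are positive, so $\ell(y)=14$ and $\ell(w)=10$. The four roots $cs_0\alpha_i$ form a frame, whose subsets we index by $A\subset\{1,2,3,4\}$. Then
\[ wt_A=(s_0s_{\overline A})^2s_A\qquad\text{and}\qquad y(wt_A)^{-1}=cs_0s_As_0. \]
For $|A|=1$ or $2$, the element $(s_0s_{\overline A})^2$ is the square of a bipartite Coxeter element of type $D_4$ or $A_3$, and so has length $8$ or $6$. Thus $\ell(wt_A)=10-|A|$ for $|A|\le2$, which is condition (a). The element $y(wt_A)^{-1}$ equals $c$ when $A=\varnothing$, and equals $(cs_i)s_0s_i$, of length $5$, when $A=\{i\}$. So condition (b) holds for $|A|\le1$. But $\ell(w)=10>9=\ellhat(y)$, so $w$ is not an atom.
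\end{example}

Without the weak order conditions on nonempty subsets, there is no uniform bound at all.

\begin{example}\label{star-ex}
Let $d\ge2$ be arbitrary and take $y=w=s_0cs_0$. The roots $\alpha_0+\alpha_i$ for $1\le i\le d$ form a frame $M$, and $wt_A=s_0s_{\overline A}s_0$. So $w\le_L y$, and condition (a) holds for every proper subset of $M$. But $\ell(w)=d+2>d+1=\ellhat(y)$, so $w$ is not an atom.
\end{example}

Theorem \ref{pair-thm} shows that subsets of size one suffice in finite and affine type $A$, while the examples above show that they do not suffice in types $D_4$ and $\tilde D_4$. We have not determined the exact list of twisted Coxeter systems in which they suffice.

\end{document}
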